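\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\K}{\mathcal{K}}
\newcommand{\g}[1]{{[#1]}}

\title{A half twist makes almost positive braids strongly quasipositive}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Hamer, Ito and Kawamuro that almost positive braid links are strongly quasipositive. If the negative letter is $\sigma_i^{-1}$, we conjugate by the half twist on the first $i$ strands and read off a strongly quasipositive word letter by letter. We also give a short proof of their classification of $4$-braids with one negative band, to which one exceptional conjugacy class has to be added.
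\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A positive braid is strongly quasipositive by definition. Hamer, Ito and Kawamuro showed that the closure is still strongly quasipositive when one negative crossing is allowed \cite[Theorem 3.1]{HIK}.

This note derives their theorem, including the statements about braids obtained in their proof, from a single conjugation. The argument occupies Section~\ref{sec:ap} and uses only the braid relations and a Markov move. Sections~\ref{sec:asqp} and~\ref{sec:proof} are independent of it and concern another theorem of the same paper, on $4$-braids.

\subsection{Notation and conventions}

Links are oriented. We write $\sigma_1,\dots,\sigma_{n-1}$ for the standard generators of the braid group $B_n$, and use $=$ for equality and $\approx$ for conjugacy in $B_n$. The \emph{band generators} are
\[
\sigma_{a,b}=(\sigma_{b-1}\cdots\sigma_{a+1})\,\sigma_a\,(\sigma_{b-1}\cdots\sigma_{a+1})^{-1}\qquad(1\le a<b\le n),
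\]
so $\sigma_{a,a+1}=\sigma_a$. We say that $\sigma_{a,b}^{\pm1}$ \emph{touches} the strands $a$ and $b$. The band generators satisfy the following relations \cite{BKL}:
\begin{equation}\label{eq:triangle}
\sigma_{b,c}\,\sigma_{a,b}=\sigma_{a,b}\,\sigma_{a,c}=\sigma_{a,c}\,\sigma_{b,c}\qquad(a<b<c).
\end{equation}

\begin{definition}[Positivities]
A braid is \emph{strongly quasipositive} if it is a product of band generators, and \emph{quasipositive} if it is a product of conjugates of standard generators. The empty product is allowed. A word with at most one negative letter is \emph{almost positive} if it is written in the standard generators, and \emph{almost strongly quasipositive} if it is written in the band generators.

The closure of an almost positive word is an \emph{almost positive braid link}. A link has one of the other three properties if some braid representative has it.
\end{definition}

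A closed braid is a conjugacy class, so all operations on closed braids are understood up to conjugation. \emph{Negative destabilization} is the Markov move that replaces $\sigma_1^{-1}Q$, where $Q$ is a braid on the strands $2,\dots,n$, by the $(n-1)$-braid $Q$. With $h=\sigma_{b-1}\cdots\sigma_2$ we have $\sigma_{1,b}^{-1}Q\approx\sigma_1^{-1}(h^{-1}Qh)$. This gives the usual form of the move for band words:
\begin{itemize}
\item[(D)] If a negative letter is the only letter touching the first strand, then deleting this letter and this strand is a negative destabilization.
\end{itemize}

\subsection{Earlier work and summary of results}

Statement numbers of \cite{HIK} refer to its arXiv version, which is the one we have used.

The proof in \cite{HIK} is immediate when the negative letter is $\sigma_1^{-1}$, because every $\sigma_1^{-1}\sigma_j\sigma_1$ is a band generator. For $i>1$ this fails for $\sigma_i^{-1}\sigma_{i-1}\sigma_i$. In that case the authors conjugate the word into a nested form $\sigma_i^{-1}\sigma_{i-1}X_{i-1}\cdots\sigma_1X_1$ and perform two rounds of band slides, the second of which is their Lemma~3.3.

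Feller, Lewark and Lobb \cite{FLL} independently proved the more general theorem that a link with a diagram having one negative crossing is strongly quasipositive. They use an induction on diagrams together with Rudolph's theorems on Murasugi sums and subsurfaces of quasipositive surfaces. A recent preprint of Iida and Suzuki \cite{IS} shows, by convex surface theory and contact invariants, that sharpness of the Bennequin inequality implies strong quasipositivity. We neither use nor reprove these two results.

Our observation is that the immediate argument for $i=1$ works for every $i$ once the first $i$ strands have been turned over. No nested form or band slides are then needed, and the conjugating braid depends only on $i$. The change of generators is itself of a familiar kind. The new generators are the edges of an espalier in the sense of Rudolph \cite{R-esp}, namely the path $i,\dots,2,1,i+1,\dots,n$. Equivalently, we work in Bessis's dual braid monoid \cite{Be} for the Coxeter element $(\sigma_{n-1}\cdots\sigma_{i+1})(\sigma_1\cdots\sigma_{i-1})\sigma_i$; see also \cite{DG}.

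For almost strongly quasipositive $4$-braids, \cite[Theorem 4.5]{HIK} asserts a trichotomy. We show that it fails for exactly one conjugacy class (Proposition~\ref{prop:exception} and Theorem~\ref{thm:four}).

\section{Almost positive braid links}\label{sec:ap}

We prove the theorem in the following form.

\begin{theorem}\label{thm:main}
Let $K$ be an $n$-braid word in the standard generators with exactly one negative letter $\sigma_i^{-1}$.
\begin{enumerate}
\item[(i)] If $\sigma_i$ occurs in $K$, then $K$ is conjugate to a strongly quasipositive $n$-braid.
\item[(ii)] Otherwise $K$ negatively destabilizes to a strongly quasipositive $(n-1)$-braid.
\end{enumerate}
In particular, all almost positive braid links are strongly quasipositive.
\end{theorem}

Let $\Delta=\sigma_1(\sigma_2\sigma_1)\cdots(\sigma_{i-1}\cdots\sigma_1)$ be the half twist on the first $i$ strands, which is trivial if $i=1$. Put $\varphi(x)=\Delta^{-1}x\Delta$.

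\begin{lemma}\label{lem:twist}
For every $j$, both $\varphi(\sigma_j)$ and $\varphi(\sigma_i^{-1}\sigma_j\sigma_i)$ are band generators:
\[
\renewcommand{\arraystretch}{1.3}
\begin{array}{c|ccccc}
 & j<i-1 & j=i-1 & j=i & j=i+1 & j>i+1\\ \hline
\varphi(\sigma_j) & \sigma_{i-j} & \sigma_{1,2} & \sigma_{1,i+1} & \sigma_{i+1,i+2} & \sigma_j\\
\varphi(\sigma_i^{-1}\sigma_j\sigma_i) & \sigma_{i-j} & \sigma_{2,i+1} & \sigma_{1,i+1} & \sigma_{1,i+2} & \sigma_j
\end{array}
\]
\end{lemma}

\begin{proof}
The half twist conjugates $\sigma_j$ to $\sigma_{i-j}$ for $j<i$ and commutes with $\sigma_j$ for $j>i$. The letter $\sigma_i$ commutes with all factors of $\Delta$ except the last one, $\sigma_{i-1}\cdots\sigma_1$. By \eqref{eq:triangle} we have $\sigma_a^{-1}\sigma_{a+1,i+1}\sigma_a=\sigma_{a,i+1}$ for $a=i-1,\dots,1$, so $\varphi(\sigma_i)=\sigma_{1,i+1}$. This is the first row.

The second row can differ from the first only for $j=i\pm1$, where \eqref{eq:triangle} gives
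\[
\sigma_{1,i+1}^{-1}\,\sigma_{1,2}\,\sigma_{1,i+1}=\sigma_{2,i+1},\qquad
\sigma_{1,i+1}^{-1}\,\sigma_{i+1,i+2}\,\sigma_{1,i+1}=\sigma_{1,i+2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Permute $K$ cyclically so that it begins with $\sigma_i^{-1}$.

(i) We have $K=(\sigma_i^{-1}U\sigma_i)V$ with $U$ and $V$ positive words. Apply the second row of Lemma~\ref{lem:twist} to the letters of $U$ and the first row to the letters of $V$. This writes $\varphi(K)$ as a product of band generators.

(ii) Letters of index less than $i$ commute with letters of index greater than $i$. Hence $K=\sigma_i^{-1}LR$, where $L$ is a positive word in the former and $R$ is a positive word in the latter. Thus
\[
\varphi(K)=\varphi(\sigma_i^{-1}L\sigma_i)\;\sigma_{1,i+1}^{-1}\;\varphi(R).
\]
By Lemma~\ref{lem:twist}, the two outer factors are products of band generators that do not touch the first strand. Now apply (D).
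\end{proof}

\begin{example}
For $K=(\sigma_2^{-1}\sigma_1^2\sigma_3^2\sigma_2)\,\sigma_1\sigma_3\sigma_2$ we have $\Delta=\sigma_1$, and the table gives
\[
\sigma_1^{-1}K\sigma_1=\sigma_{2,3}^2\,\sigma_{1,4}^2\,\sigma_{1,2}\,\sigma_{3,4}\,\sigma_{1,3}.
\]
\end{example}

\begin{remark}
For fixed $i$, the same $\varphi$ works for any product of words $(\sigma_i^{-1}U\sigma_i)V$. So (i) also holds for words with several negative letters, provided that all of them are $\sigma_i^{-1}$ and, cyclically, a $\sigma_i$ occurs between each one and the next.
\end{remark}

\section{Almost strongly quasipositive $4$-braids}\label{sec:asqp}

A \emph{negative flype} replaces $\sigma_1^{-1}u\,\sigma_1^m v$ by $\sigma_1^m u\,\sigma_1^{-1}v$, where $u$ and $v$ are braids on the strands $2,\dots,n$. It does not change the link type. Put
\[
K_0=\sigma_{1,2}^{-1}(\sigma_{1,3}\,\sigma_{2,4})^2\in B_4.
\]

\begin{theorem}\label{thm:four}
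Every almost strongly quasipositive $4$-braid $K$ satisfies at least one of the following.
\begin{enumerate}
\item[(i)] $K$ is quasipositive.
\item[(ii)] $K$ negatively destabilizes to a strongly quasipositive $3$-braid.
\item[(iii)] A negative flype turns $K$ into a braid satisfying {\rm(ii)}.
\item[(iv)] $K\approx K_0$.
\end{enumerate}
\end{theorem}

The proof is given in Section~\ref{sec:proof}. The statement in \cite[Theorem 4.5]{HIK} has only the alternatives (i)--(iii). The proof of Claim~8.4 there takes the initial block $R_1$ to be nonempty, whereas it is empty for $K_0$. Each of (i)--(iii) makes the closure of $K$ a quasipositive link, so the next proposition shows that (iv) cannot be dropped.

\begin{proposition}\label{prop:exception}
The closure $\K_0$ of $K_0$ is not a quasipositive link. Hence the answer to {\rm\cite[Question 4.1]{HIK}}, which asks whether almost strongly quasipositive links are always quasipositive, is negative.
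\end{proposition}

\begin{proof}
We use two known facts. A braid realizing the braid index of a link maximizes the writhe minus the number of strands among all braid representatives of that link \cite{DP,LM}. The closure of a quasipositive $m$-braid of writhe $w$ bounds a smoothly embedded oriented surface in $B^4$ with no closed components and with Euler characteristic $m-w$ \cite{R-br}.

The braid $X=\sigma_2\sigma_1\sigma_3\sigma_2$ crosses the first pair of strands with the second pair. It satisfies $X\sigma_3=\sigma_1X$ and $X\sigma_1=\sigma_3X$. Therefore
\[
\sigma_{1,3}\sigma_{2,4}=(\sigma_1^{-1}\sigma_2\sigma_1)(\sigma_3\sigma_2\sigma_3^{-1})=\sigma_1^{-2}X,
\qquad K_0=\sigma_1^{-3}\sigma_3^{-2}X^2.
\]
So $\K_0$ consists of a trefoil $A$ and two unknots $B$ and $C$, with
\[
\operatorname{lk}(A,B)=\operatorname{lk}(A,C)=2,\qquad \operatorname{lk}(B,C)=-1.
\]
A trefoil needs two strands, so $K_0$ realizes the braid index. Its writhe is $3$.

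If $\K_0$ were quasipositive, it would therefore bound a surface $F\subset B^4$ as above with $\chi(F)\ge 4-3=1$. A connected surface with three boundary circles has $\chi\le-1$. Hence $F$ is disconnected, and one of its components is bounded by just one of $A$, $B$, $C$. That knot has total linking number $0$ with the other two. But the three totals are $4$, $1$ and $1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:four}}\label{sec:proof}

We keep the two cases of \cite[Section 8]{HIK}. Several of the patterns below, and the family of braids that needs a flype, also come from there. The minimal complexity representatives used there are replaced by two short lists of forbidden words.

Abbreviate $\sigma_{a,b}$ to $\g{ab}$. The relations in $B_4$ are \cite{BKL}
\begin{align*}
\g{23}\g{12}&=\g{12}\g{13}=\g{13}\g{23}, & \g{24}\g{12}&=\g{12}\g{14}=\g{14}\g{24},\\
\g{34}\g{13}&=\g{13}\g{14}=\g{14}\g{34}, & \g{34}\g{23}&=\g{23}\g{24}=\g{24}\g{34},\\
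\g{12}\g{34}&=\g{34}\g{12}, & \g{14}\g{23}&=\g{23}\g{14}.
\end{align*}
Conjugation by $\sigma_3\sigma_2\sigma_1$ shifts all indices by one modulo $4$ \cite{BKL}. We call its powers \emph{rotations}. By rotating, (D) applies to any strand.

Assume that $K$ is not quasipositive. After a cyclic permutation and a rotation, $K=e^{-1}P$, where $e$ is $\g{12}$ or $\g{13}$ and $P$ is a positive word in the band generators.

Call a positive word $Q$ \emph{forbidden} if $e^{-1}Q$ is quasipositive. This depends only on the conjugacy class of $e^{-1}Q$. Say that a word \emph{contains} $Q$ if the letters of $Q$ occur in it in order, not necessarily consecutively. Inserting a band generator $x$ preserves quasipositivity, since $AxB=AB(B^{-1}xB)$. So a positive word containing a forbidden word is forbidden. In particular $P$ contains no forbidden word, and this stays true whenever we change $P$ without changing the conjugacy class of $e^{-1}P$.

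\subsection{Case 1: $e=\g{12}$}

We have $e^{-1}\g{2k}=\g{1k}e^{-1}$ for $k=3,4$, and $e^{-1}\g{34}=\g{34}e^{-1}$. Up to conjugacy we may thus exchange an initial letter $\g{2k}$ or $\g{34}$ of $P$ for a final letter $\g{1k}$ or $\g{34}$ respectively, and conversely. We call this \emph{cycling}.

The word $\g{12}$ is forbidden. So is each word on the left below, because the word on its right contains an earlier forbidden word.
\begin{align*}
\g{13}\g{23}&=\g{12}\g{13},\\
\g{14}\g{24}&=\g{12}\g{14},\\
\g{14}\g{34}\g{23}&=\g{13}\g{14}\g{23},\\
\g{34}\g{13}\g{24}&=\g{13}\g{14}\g{24},\\
\g{13}\g{24}\g{34}&=\g{13}\g{23}\g{24},\\
\g{13}\g{24}\g{13}\g{14}&=\g{13}\g{24}\g{34}\g{13},\\
\g{24}\g{13}\g{24}\g{13}&\text{ cycles to }\g{13}\g{24}\g{13}\g{14}.
\end{align*}

\begin{claim}
If $P$ does not contain $\g{13}\g{24}$, then {\rm(ii)} holds.
\end{claim}

\begin{proof}
Commute letters so that no $\g{14}$ is immediately followed by $\g{23}$. Suppose that some $\g{1k}$ precedes some $\g{2l}$, and take a closest such pair. By the hypothesis and the list, the pair is $\g{14},\g{23}$. The letters between them form a positive power of $\g{34}$, which is impossible since $\g{14}\g{34}\g{23}$ is forbidden.

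Hence $P=RS$, where $R$ is a word in $\g{23},\g{24},\g{34}$ and $S$ is a word in $\g{13},\g{14},\g{34}$. Cycle $S$ to the front. Then only $e^{-1}$ touches the first strand, and (D) applies.
\end{proof}

Now let $P$ contain $\g{13}\g{24}$. Cycle initial letters to the end until $P$ begins with $\g{13}$ or $\g{14}$. It still contains $\g{13}\g{24}$, so the first letter is $\g{13}$, and consequently $\g{23}$ does not occur. Write $P=WS$, where $W$ ends with the last $\g{24}$ of $P$. The list shows the following.
\begin{itemize}
\item[(a)] $W$ is a word in $\g{13},\g{34},\g{24}$, and each $\g{34}$ in it comes after all of its letters $\g{13}$ and before all of its letters $\g{24}$.
\item[(b)] $S$ contains neither $\g{34}$ nor $\g{13}\g{14}$. Thus $S=\g{14}^v\g{13}^w$ with $v,w\ge0$.
\end{itemize}

\begin{claim}
If $W$ does not contain $\g{24}\g{13}$, then {\rm(iii)} holds.
\end{claim}

\begin{proof}
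By (a), $W=\g{13}^x\g{34}^y\g{24}^z$. Cycling $S$ to the front and using $\g{13}=\sigma_2\sigma_1\sigma_2^{-1}$, we get
\[
K\approx\sigma_1^{-1}\bigl(\g{24}^v\g{23}^w\sigma_2\bigr)\,\sigma_1^x\,\bigl(\sigma_2^{-1}\g{34}^y\g{24}^z\bigr).
\]
The relations give
\begin{equation}\label{eq:slide}
\g{13}^{-1}\g{34}=\g{14}\g{13}^{-1},\qquad \g{13}^{-1}\g{12}=\g{23}\g{13}^{-1}.
\end{equation}
As $\g{14}$ commutes with $\g{23}$, the result of the negative flype is
\[
\g{12}^x\g{24}^v\g{23}^w\g{13}^{-1}\g{34}^y\g{24}^z
=\g{12}^x\g{24}^v\g{14}^y\g{13}^{-1}\g{12}^w\g{24}^z.
\]
On the right only the negative letter touches the third strand, so (D) applies.
\end{proof}

\begin{claim}
If $W$ contains $\g{24}\g{13}$, then {\rm(iv)} holds.
\end{claim}

\begin{proof}
Here $W$ contains $(\g{13}\g{24})^2$, and by (a) it has no letter $\g{34}$. The last two forbidden words show that $S$ is empty and that
\[
P=\g{13}^a\g{24}^b\g{13}^c\g{24}^d\qquad(a,b,c,d\ge1).
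\]
The identity $\g{12}^{-1}\g{13}=\g{13}\g{23}^{-1}$, followed by a rotation, gives
\begin{align*}
K&\approx\g{23}^{-1}\g{13}^{a-1}\g{24}^b\g{13}^c\g{24}^d\g{13}\\
&\approx\g{12}^{-1}\g{24}^{a-1}\g{13}^b\g{24}^c\g{13}^d\g{24}.
\end{align*}
Since $\g{24}\g{13}\g{24}\g{13}$ is forbidden, $a=1$. The new word then has the same form as the old one, with exponents $(b,c,d,1)$. Repeating the argument yields $b=c=d=1$.
\end{proof}

\subsection{Case 2: $e=\g{13}$}

The word $\g{13}$ is forbidden. As before, so are the following, in this order:
\begin{align*}
\g{23}\g{12}&=\g{13}\g{23}, & \g{14}\g{34}&=\g{13}\g{14},\\
\g{24}\g{34}\g{12}&=\g{34}\g{23}\g{12}, & \g{24}\g{12}\g{34}&=\g{12}\g{14}\g{34}.
\end{align*}

\begin{claim}
Either $K$ is conjugate to a braid of Case~1, or {\rm(ii)} holds.
\end{claim}

\begin{proof}
If $P$ is empty, apply (D). Otherwise, by \eqref{eq:slide} an initial $\g{12}$ or $\g{34}$ may be exchanged for a final $\g{23}$ or $\g{14}$. So we may assume that $P$ begins with $\g{23}$, $\g{14}$ or $\g{24}$. The first two possibilities lead to Case~1, up to rotation, through
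\[
\g{13}^{-1}\g{23}=\g{23}\g{12}^{-1},\qquad \g{13}^{-1}\g{14}=\g{14}\g{34}^{-1}.
\]

Let $P$ begin with $\g{24}$. As long as possible, replace consecutive letters $\g{14}\g{24}$ by $\g{24}\g{12}$, and $\g{23}\g{24}$ by $\g{24}\g{34}$. This stops, since each step removes a letter $\g{14}$ or $\g{23}$. By the list, $\g{12}$ and $\g{34}$ do not both occur in the resulting word $P$. Rotation by two fixes $\g{13}$ and $\g{24}$, exchanges $\g{12}$ with $\g{34}$, and exchanges $\g{14}$ with $\g{23}$. We may therefore assume that $\g{34}$ does not occur.

No $\g{12}$ comes after a $\g{23}$, by the list. No $\g{24}$ does either, since the first such $\g{24}$ would immediately follow a $\g{14}$ or a $\g{23}$. Thus only the commuting letters $\g{14}$ and $\g{23}$ come after a $\g{23}$. Hence $P=Q\g{23}^m$, where $m\ge0$ and $Q$ is a word in $\g{12},\g{14},\g{24}$. By \eqref{eq:slide},
\[
K\approx\g{23}^m\g{13}^{-1}Q=\g{13}^{-1}\g{12}^mQ.
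\]
Only the negative letter touches the third strand, so (D) applies.
\end{proof}

The four claims together prove Theorem~\ref{thm:four}. \qed

\end{document}
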